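\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Haglund's conjecture in bounded width]{Haglund's Schur positivity conjecture for Macdonald polynomials of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\CT}{CT}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sw}{{\mathsf s}}

\begin{document}

\begin{abstract}
Haglund conjectured that $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ has Schur coefficients in $\NN[q]$. We prove that, for each $m$, all but finitely many $k$ satisfy the conjecture simultaneously for every partition $\mu$ with at most $m$ columns, however large. The proof combines Lascoux's atomic decomposition with a product formula derived from the quantum Knizhnik--Zamolodchikov equations.
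\end{abstract}

\maketitle

\section{Introduction}

The formulas of Haglund, Haiman and Loehr for the symmetric \cite{HHL05} and non-symmetric \cite{HHL08} Macdonald polynomials remain positive, after division by a power of $1-q$ or $1-t$, when one parameter is made a power of the other. In particular, $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ has monomial coefficients in $\NN[q]$. Haglund conjectured that its \emph{Schur} coefficients also lie in $\NN[q]$, for every partition $\mu$ and every positive integer $k$ (see \cite{AHW,Bha,HKOY}). This is a different kind of statement from Haiman's theorem \cite{Hai} on the transformed polynomials $\tilde H_\mu$, because the Schur coefficients of $J_\mu(x;q,t)$ contain terms of both signs.

The cases in the literature rest on explicit evaluations. Yoo \cite{Yoo12,Yoo15} treated partitions $\mu$ with one row or at most two columns, certain hooks, and the coefficients of hook Schur functions. Bhattacharya \cite{Bha} treated the coefficients for which an associated Kostka number is $1$. The Jack polynomial limit is the subject of further conjectures in \cite{AHW}. None of these results covers all shapes of a given width greater than two.

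We prove the conjecture for all shapes of width at most $m$, provided that $k\geq k_0(m)$. The point is that $k_0$ does not depend on $|\mu|$, so a single value of $k$ serves for infinitely many shapes. We do not prove the whole conjecture: the values $k<k_0(m)$ are left open.

The Schur coefficients of $P_\mu(x;q,0)$ are Kostka--Foulkes polynomials, so one might hope to regard $t=q^k$ as a small perturbation of $t=0$. For fixed $k$ it is not small. Each dyadic length scale in the diagram contributes a correction of order $1/k$, and the number of scales is unbounded. We show that, for each of Lascoux's atoms, these corrections multiply to give a positive factor, up to a relative error $O(1/k)$ which is uniform in the shape. The estimate holds for complex $q$, and this lets us pass from the values of a polynomial to its coefficients.

Section~\ref{sec:defs} collects the facts we use. The theorem is stated in \S\ref{sec:thm} and proved in \S\ref{sec:proof}. In \S\ref{sec:comparison} we turn to real $k$ and to Jack polynomials, and explain why some restriction on $k$ is inherent in the method. An appendix lists the smallest examples.

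\section{Notation and definitions}\label{sec:defs}

\subsection{Macdonald polynomials}\label{subsec:mac}

We follow \cite[Ch.~VI]{Mac}. Throughout, $\mu$ is a partition of $n$ with $\mu_1\leq m$, where $m\geq2$, and $\nu=\mu'$. The integral form is $J_\mu=c_\mu P_\mu$, where $c_\mu=\prod_{u\in\mu}(1-q^{a(u)}t^{l(u)+1})$. Brackets $\langle\,,\rangle$ around symmetric functions denote the Hall inner product. Put $[h]=(1-q^h)/(1-q)$, and for a positive integer $k$ define
\begin{gather*}
h(u)=a(u)+k(l(u)+1),\qquad F(q)=\prod_{u\in\mu}[h(u)],\\
H_{\lambda\mu}(q)=\frac{\langle J_\mu(x;q,q^k),s_\lambda\rangle}{(1-q)^n}=F(q)\,\langle P_\mu(x;q,q^k),s_\lambda\rangle .
\end{gather*}

The non-attacking fillings formula (\cite[Proposition 8.1]{HHL05}, \cite[\S5.1]{HHL08}) writes an integral form of degree $n$ in $N$ variables as a sum of at most $N^n$ terms. Each term is a monomial in $x,q,t$ times $n$ factors of the form $1-q^it^j$. Hence $H_{\lambda\mu}\in\ZZ[q]$. Since $P_\mu(x;q^{-1},t^{-1})=P_\mu(x;q,t)$, we also have
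\begin{equation}\label{e:pal}
H_{\lambda\mu}(q)=q^{\deg F}H_{\lambda\mu}(q^{-1}).
\end{equation}

Let $y=(y_1,\ldots,y_m)$. For a symmetric polynomial $g(y)$, write $\ell_\nu(g)$ for the coefficient of $P_\nu(y;t,q)$ in its Macdonald expansion. Note the order of the parameters. The dual Cauchy identity \cite[VI (5.4)]{Mac} gives
\begin{equation}\label{e:dual}
\langle P_\mu(x;q,t),s_\lambda\rangle=\ell_\nu(s_{\lambda'}(y)).
\end{equation}

\subsection{Weights}

Partitions with at most $m$ parts are regarded as dominant weights of $GL_m$. The letter $\alpha=\varepsilon_a-\varepsilon_b$ $(a<b)$ always denotes a positive root, and $\alpha_r=\varepsilon_r-\varepsilon_{r+1}$. We put $\nu(\alpha)=\nu_a-\nu_b$. Let $Q_+$ be the monoid generated by the $\alpha_r$, and $\hgt$ the height function on it. For a weight $\beta$ and $I\subseteq\{1,\ldots,m\}$, set $\beta_I=\sum_{i\in I}\beta_i$. In subscripts, $[r]$ means $\{1,\ldots,r\}$.

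We put $z_i=y_i^{-1}$. Rational functions are expanded in the ring $\mathcal R$ of Laurent series in $z^{\alpha_1},\ldots,z^{\alpha_{m-1}}$.

\subsection{Atoms}

For a partition $\eta$ with at most $m$ parts, the \emph{atom} $\bN_\eta$ is the following sum of Hall--Littlewood polynomials:
\[
\bN_\eta=\sum_{\kappa\leq\eta}q^{\hgt(\eta-\kappa)}P_\kappa(y;0,q).
\]
We need two known facts. The first is Lascoux's theorem \cite{Las}, for which see also \cite{Shi,LL}.

\begin{thm}\label{thm:lascoux}
We have $s_\lambda(y)=\sum_{\eta\leq\lambda}A_{\lambda\eta}(q)\bN_\eta$ with $A_{\lambda\eta}(q)\in\NN[q]$. Equivalently, the Kostka--Foulkes polynomials satisfy
\[
K_{\lambda\nu}(q)=\sum_{\nu\leq\eta\leq\lambda}A_{\lambda\eta}(q)\,q^{\hgt(\eta-\nu)}.
\]
\end{thm}

The second is the anti-atomic formula of Libedinsky, Patimo and Plaza \cite[Theorem 1.2]{LPP}:
\begin{equation}\label{e:anti}
\bN_\eta=\sum_{w\in S_m}w\left(y^\eta\,\frac{\prod_{\hgt\alpha\geq2}(1-qy^{-\alpha})}{\prod_\alpha(1-y^{-\alpha})}\right).
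\end{equation}
In particular, $\bN_\eta$ is a sum of at most $2^{m^2}$ terms $\pm q^is_\kappa(y)$, with $\kappa\leq\eta$.

\section{The positivity theorem}\label{sec:thm}

\subsection{Statement}

We write $[q^d]$ for the coefficient of $q^d$.

\begin{thm}\label{thm:main}
For each $m$ there are constants $k_0$ and $C$ with the following property. If $k\geq k_0$ is an integer, $n\geq1$, and $\lambda,\mu$ are partitions of $n$ with $\mu_1\leq m$, then
\[
\frac{\langle J_\mu(x;q,q^k),s_\lambda\rangle}{(1-q)^n}\in\NN[q].
\]
More precisely, for $0\leq d\leq\frac12\deg F$,
\begin{equation}\label{e:main}
\tfrac14\,n^{-C/k}\,[q^d]\bigl(FK_{\lambda'\mu'}\bigr)\;\leq\;[q^d]H_{\lambda\mu}\;\leq\;2\,[q^d]\bigl(FK_{\lambda'\mu'}\bigr).
\end{equation}
\end{thm}

The first assertion follows from the second by \eqref{e:pal}. So does the next statement.

\begin{cor}
In the situation of Theorem~\ref{thm:main}, suppose that $\lambda\leq\mu$, and let $d_0$ be the lowest degree in $K_{\lambda'\mu'}(q)$. Then $[q^d]H_{\lambda\mu}>0$ exactly when $d_0\leq d\leq\deg F-d_0$.
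\end{cor}

\subsection{Example}

At $q=1$ one has (see \cite{Yoo12,Bha})
\[
\langle P_{(2^r)},s_{(1^{2r})}\rangle=\prod_{i=1}^r\frac{ik-1}{ik+1}.
\]
This is of order $r^{-2/k}$, whereas the corresponding Kostka number is $1$. Thus the factor $n^{-C/k}$ in \eqref{e:main} cannot be omitted.

\subsection{Reduction to atoms}

Write $q=e^{-\zeta}$ and $t=e^{-k\zeta}$, with $\re\zeta>0$. Until \S\ref{subsec:global}, $k$ may be any large real number. For $\eta\geq\nu$ define
\[
S_\eta(\zeta)=q^{-\hgt(\eta-\nu)}\,\ell_\nu(\bN_\eta).
\]
By triangularity, $\ell_\nu(\bN_\eta)=0$ unless $\eta\geq\nu$. Hence \eqref{e:dual} and Theorem~\ref{thm:lascoux} give, for $\lambda_1\leq m$,
\begin{equation}\label{e:reduce}
\langle P_\mu(x;q,q^k),s_\lambda\rangle=\sum_{\nu\leq\eta\leq\lambda'}A_{\lambda'\eta}(q)\,q^{\hgt(\eta-\nu)}S_\eta .
\end{equation}
If every $S_\eta$ is replaced by $1$, the right side becomes $K_{\lambda'\mu'}(q)$. If $\lambda_1>m$, all three members of \eqref{e:main} vanish. Theorem~\ref{thm:main} is therefore a consequence of the following.

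\begin{prop}\label{prop:atom}
For integers $k\geq k_0(m)$, the function $FS_\eta$ is a polynomial in $q$, and for $0\leq d\leq\frac12\deg F$,
\[
\tfrac14\,n^{-C/k}\,[q^d]F\leq[q^d](FS_\eta)\leq2\,[q^d]F .
\]
\end{prop}

\section{Proof of the theorem}\label{sec:proof}

Fix $\eta\geq\nu$ and write $S=S_\eta$. The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $m$, except in \S\S\ref{subsec:product}--\ref{subsec:estimate}, where they may also depend on a parameter $B$. ``For large $k$'' means for $k$ exceeding such a constant.

\subsection{The coefficients of an atom}

For $\beta\in Q_+$ put
\[
f(\beta)=q^{-\hgt(\eta-\nu)}\,[y^{\nu+\beta}]\Bigl(\bN_\eta\prod_\alpha\frac{1-z^\alpha}{1-qz^\alpha}\Bigr).
\]
Also put
\[
\Delta_I=\eta_{[|I|]}-\nu_I,\qquad N_\alpha=\min_{a\leq r<b}\Delta_{[r]}\quad(\alpha=\varepsilon_a-\varepsilon_b).
\]
Note that $\Delta_I\geq\Delta_{[|I|]}\geq0$ and $N_\alpha\leq n$.

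\begin{lemma}\label{lem:f}
There is a constant $C_0$ such that, for $\beta\in Q_+$ and $j\geq1$:
\begin{itemize}
\item[(a)] $f(0)=1$, and $f(\beta+j\alpha)=0$ if $j>N_\alpha$;
\item[(b)] $|f(\beta)|\leq Ce^{C_0|\zeta|\hgt\beta}$;
\item[(c)] $|f(\beta+j\alpha)-f(\beta)|$ is at most
\[
Ce^{C_0|\zeta|\hgt(\beta+j\alpha)}\Bigl(j|\zeta|+\#\{I:\alpha_I\neq0,\ |\beta_I-\Delta_I|\leq j\}\Bigr);
\]
\item[(d)] if $\alpha_I\neq0$, then $N_\alpha\leq(m+1)\Delta_I$.
\end{itemize}
\end{lemma}

\begin{proof}
Every exponent in $\bN_\eta$ lies in $\eta-Q_+$. This gives the vanishing in (a).

The term $w$ of \eqref{e:anti}, multiplied by $\prod_\alpha(1-z^\alpha)/(1-qz^\alpha)$, equals
\[
y^{w\eta}\prod_{r=1}^{m-1}\frac1{1-qy^{-w\alpha_r}}\prod_{\alpha:\,w^{-1}\alpha<0}\frac{q-z^\alpha}{1-qz^\alpha}.
\]
The last fraction is $\sum_{j\geq0}b(j)z^{j\alpha}$, with $|b(0)|\leq1$ and $|b(j)|\leq2|\zeta|$ for $j\geq1$. The $r$-th factor of the first product is $\sum_{i\geq0}q^iy^{-iw\alpha_r}$ if $w(r)<w(r+1)$, and $-\sum_{i<0}q^iy^{-iw\alpha_r}$ if $r$ is a descent of $w$. Therefore
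\begin{equation}\label{e:f}
f(\beta)=\sum_w\sum_{(j_\alpha)}\pm\,\chi\cdot q^{\sum_r(i_r-\Delta_{[r]})}\prod_{w^{-1}\alpha<0}b(j_\alpha).
\end{equation}
Here $\gamma=\sum j_\alpha\alpha$ and $i_r=\Delta_{w[r]}-(\beta+\gamma)_{w[r]}$. The sign depends only on $w$. The factor $\chi$ is $1$ if $i_r<0$ exactly at the descents $r$ of $w$, and is $0$ otherwise.

If $w^{-1}\alpha<0$, then $\alpha_{w[r]}\in\{0,-1\}$ for all $r$, and $\alpha_{w[r]}=-1$ for at least one descent $r$. So $\chi=1$ forces $j_\alpha<\hgt\beta$ for all these $\alpha$. In particular only $w=1$ contributes to $f(0)$, and $f(0)=1$. The exponent of $q$ in \eqref{e:f} is at least $-m\hgt\beta$. Since $\sum_{j<\hgt\beta}|b(j)|\leq e^{2|\zeta|\hgt\beta}$, we obtain (b).

For (c), compare \eqref{e:f} for $\beta$ and $\beta+j\alpha$ term by term. The exponent of $q$ changes by at most $mj$, which accounts for a contribution $j|\zeta|$. The factor $\chi$ can change only if $|i_r|\leq j$ for some $I=w[r]$ with $\alpha_I\neq0$. If $\gamma_I=0$, this says that $|\beta_I-\Delta_I|\leq j$. If $\gamma_I\neq0$, some $j_{\alpha'}\geq1$ has $\alpha'_I=-1$. Given the other indices, $j_{\alpha'}$ then has at most $2j+1$ possible values, each of weight at most $2|\zeta|$. This proves (c).

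For (d), let $r=|I|$. The case $a\leq r<b$ is clear. If $r<a$, then $I$ contains an element $\geq a$, so $\Delta_I\geq\Delta_{[r]}+\nu_r-\nu_a$. As $\eta_r-\nu_r\leq\Delta_{[r]}$, we get $\eta_i-\nu_i\leq\eta_r-\nu_a\leq\Delta_I$ for $r<i\leq a$. Hence $\Delta_{[a]}\leq(m+1)\Delta_I$. If $r\geq b$, then $I$ omits an element $\leq b$, so $\Delta_I\geq\Delta_{[r]}+\nu_b-\nu_{r+1}$. As $\nu_{r+1}-\eta_{r+1}\leq\Delta_{[r]}$, we get $\nu_i-\eta_i\leq\Delta_I$ for $b\leq i\leq r$. Hence $\Delta_{[b-1]}\leq(m+1)\Delta_I$.
\end{proof}

\subsection{A product formula}\label{subsec:product}

Fix $B\geq2$ and $\zeta_0>0$, put $M=1/(k\zeta_0)$, and suppose that
\begin{equation}\label{e:region}
\re\zeta\geq\zeta_0/B,\qquad|\zeta|\leq B\zeta_0 .
\end{equation}
Then $|\zeta|\leq B/(kM)$, $\;|t|\leq e^{-1/(BM)}$, and $|t|\leq e^{-k|\zeta|/B^2}$.

Let $V$ have basis $v_w$ $(w\in S_m)$, and give it the $\ell^1$ norm. Set $\theta_i=t^{\nu_i}q^{m+1-2i}$. For $\alpha=\varepsilon_a-\varepsilon_b$ and $1\leq r<m$, define operators on $V$ by
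\begin{gather*}
\sw_\alpha v_w=v_{w(a\,b)},\qquad\sD_rv_w=\prod_{i\leq r}\frac{\theta_i}{\theta_{w(i)}}\;v_w,\\
(1-q\xi)\,\sL_\alpha(\xi)v_w=\begin{cases}(1-\xi)v_w+(1-q^{-1})\xi\,v_{w(a\,b)}&w(a)<w(b),\\ q^{-1}(1-\xi)v_w+(1-q^{-1})\,v_{w(a\,b)}&w(a)>w(b).\end{cases}
\end{gather*}
The entries of $\sD_r$ have modulus at most $1$, and at most $|t|^{\nu_r-\nu_{r+1}}$ when $w[r]\neq[r]$. Expanding in $\xi$, we find
\begin{equation}\label{e:L}
\sL_\alpha(\xi)=\sL^0_\alpha-\sum_{j\geq1}(1-q)q^{j-1}\xi^j\,\sL^1_\alpha,
\end{equation}
where
\[
\sL_\alpha^0v_1=v_1,\qquad\|\sL_\alpha^0-1\|\leq2|1-q^{-1}|,\qquad\|\sL_\alpha^1-1-\sw_\alpha\|\leq|1-q^{-1}|.
\]

Let $\Gamma_i$ be the substitution $z_i\mapsto tz_i$. Define
\begin{gather*}
\mathcal T_r=\sD_r\Bigl(\prod_{a=1}^{r}\ \prod_{b=m}^{r+1}\sL_{\varepsilon_a-\varepsilon_b}(tz_a/z_b)\Bigr)\Gamma_1\cdots\Gamma_r,\\
\Psi=\lim_{p\to\infty}(\mathcal T_1\cdots\mathcal T_{m-1})^p\,v_1,
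\end{gather*}
where $b$ decreases from left to right. Moving the $\Gamma_i$ to the right exhibits $\Psi$ as an infinite product of matrices applied to $v_1$. The product is divided into \emph{periods} $p=1,2,\ldots$, numbered from the left. Period $p$ contains each $\sD_r$ once. It also contains at most $m^3$ factors $\sL_\alpha(t^lz^\alpha)$, all with $p\leq l\leq mp$. We call these factors \emph{sites}.

\begin{lemma}\label{lem:tail}
For large $k$, the product of the periods $p>M$ applied to $v_1$ converges, uniformly on \eqref{e:region}, to a series $v_1+\sum_\beta g_\beta z^\beta$ with
\[
\sum_\beta\|g_\beta\|\,e^{(C_0|\zeta|+c_0)\hgt\beta}\leq C/k,\qquad c_0=1/(4Bm).
\]
\end{lemma}

\begin{proof}
Use the displayed weighted norm for matrix-valued series also. At a site of period $p>M$ we have $|t|^l\leq e^{-1/B}$, and so $e^{(C_0|\zeta|+c_0)m}\leq|t|^{-l/2}$ for large $k$. By \eqref{e:L}, the non-constant part of the site has norm at most $C|\zeta|e^{|\zeta|}|t|^{p/2}$. The whole site has norm at most $e^{C|\zeta|}$.

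The constant parts and the $\sD_r$ fix $v_1$. We may therefore group the terms other than $v_1$ by the rightmost site at which the non-constant part is used. Their total norm is at most
\[
\sum_{p>M}C|\zeta|e^{C|\zeta|p}|t|^{p/2}\leq C|\zeta|\sum_{p\geq1}|t|^{p/4}\leq\frac{C|\zeta|}{k\re\zeta}\leq\frac Ck.\qedhere
\]
\end{proof}

Let $\mathbf 1(v)$ be the sum of the coordinates of $v\in V$. For a $V$-valued series $X=\sum X_\beta z^\beta$, put $\langle X\rangle=\sum_\beta f(\beta)\mathbf1(X_\beta)$.

\begin{prop}\label{prop:product}
For large $k$ we have $S(\zeta)=\langle\Psi\rangle$.
\end{prop}

\begin{proof}
We use Cherednik's correspondence between the quantum Knizhnik--Zamolodchikov equations and the Macdonald operators \cite{Ch,Sto}. It is applied to a power series solution as in \cite{vMS}, and written with exchange relations as in \cite{KT,CdGW}. Since the normalizations matter, we give the details.

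Regard $w$ as the word $w(1)\cdots w(m)$, and define
\begin{gather*}
\sT_iv_w=\begin{cases}q\,v_{ws_i}&w(i)>w(i+1),\\v_{ws_i}+(q-1)v_w&w(i)<w(i+1),\end{cases}\\
\Pi\,v_{w(1)\cdots w(m)}=\theta_{w(m)}\,v_{w(m)w(1)\cdots w(m-1)}.
\end{gather*}
The $\sT_i$ satisfy the Hecke relations. Moreover $\Pi\sT_i=\sT_{i+1}\Pi$ for $i<m-1$, and $\Pi^2\sT_{m-1}=\sT_1\Pi^2$. So we have a module for the extended affine Hecke algebra.

Adjoin a symbol $z^\vartheta$ with $\Gamma_iz^\vartheta=\theta_iz^\vartheta$, and let $\mathcal F=\bigoplus_{w\in S_m}w(z^\vartheta\mathcal R)$. Consider the following equations for $\psi\in\mathcal F\otimes V$:
\begin{align}
\psi(\ldots,z_{i+1},z_i,\ldots)&=\Bigl(1+\frac{z_{i+1}-z_i}{z_{i+1}-qz_i}(\sT_i-q)\Bigr)\psi(z),\label{e:exch}\\
\psi(tz_m,z_1,\ldots,z_{m-1})&=\Pi\,\psi(z).\label{e:cyc}
\end{align}
By the Yang--Baxter equation, they say that $\psi$ is fixed by an action of the extended affine symmetric group. The translations in this group commute and preserve the summands of $\mathcal F$. A translation-invariant vector in one summand therefore yields a solution, by summing over $S_m$.

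To compute the translations, consider $\psi(z_m,\ldots,z_1)$, and index its coordinates by the reversed words. Write its component in $z^\vartheta\mathcal R\otimes V$ as $z^\vartheta G$. Apply \eqref{e:cyc} $r$ times, and then use \eqref{e:exch} to move $tz_r,\ldots,tz_1$ past $z_{r+1},\ldots,z_m$. The exchange of $tz_a$ with $z_b$ contributes the matrix
\[
\frac{1-q\xi}{1-\xi/q}\,\sL_{\varepsilon_a-\varepsilon_b}(\xi),\qquad\xi=tz_a/z_b,
\]
and the rotations contribute $\sD_r$. Thus invariance under the $r$-th fundamental translation is the equation $\mathcal T_r(\delta^+G)=\delta^+G$, where
\[
\delta^+=\prod_\alpha\frac{(tz^\alpha/q;t)_\infty}{(qtz^\alpha;t)_\infty}.
\]
For $r=m$ the condition is vacuous. In particular, the $\mathcal T_r$ commute.

The series $\Psi$ is fixed by $\mathcal T=\mathcal T_1\cdots\mathcal T_{m-1}$, and hence so is $\mathcal T_r\Psi-\Psi$. The latter has no constant term. On the lowest term $vz^\beta$ of such a series, $\mathcal T$ acts with norm at most $|t|e^{C|\zeta|}<1$. So $\mathcal T_r\Psi=\Psi$, and $G=\Psi/\delta^+$ gives a solution $\psi$.

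Let $P=\mathbf1(\psi)$. It is symmetric by \eqref{e:exch}. That equation also says that $T_i\psi=\sT_i\psi$, where $T_i=q+\frac{qz_i-z_{i+1}}{z_i-z_{i+1}}(s_i-1)$. Consider the Macdonald operator
\[
\mathcal D=\sum_iA_i(z)\Gamma_i,\qquad A_i(z)=\prod_{j\neq i}\frac{qz_i-z_j}{z_i-z_j}.
\]
The usual formula for the Hecke symmetrizer gives
\[
\mathcal DP=(1+T_{m-1}+\cdots+T_1\cdots T_{m-1})\,\Gamma_mP .
\]
By \eqref{e:cyc}, $\Gamma_mP=\varphi(\psi)$, where $\varphi(v_w)=\theta_{w(m)}$. Since $\varphi\sT_i=q\varphi$ for $i<m-1$, the covector $\varphi\circ(1+\sT_{m-1}+\cdots+\sT_{m-1}\cdots\sT_1)$ has eigenvalue $q$ for every $\sT_i$. It is therefore a multiple of $\mathbf1$. So $z^\vartheta\mathbf1(G)$ is an eigenfunction of $\mathcal D$. Its leading term shows that the eigenvalue is
\[
E_\nu=\sum_i\theta_iq^{i-1}=\sum_it^{\nu_i}q^{m-i}.
\]

The Macdonald operator in the variables $y$ has eigenvalue $E_\kappa$ on $P_\kappa(y;t,q)$. Its adjoint for the constant term pairing is
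\[
\mathcal D^*=\sum_i\prod_{j\neq i}\frac{qz_j-tz_i}{z_j-tz_i}\;\Gamma_i .
\]
Put $\delta=\delta^+\prod_\alpha(1-z^\alpha)/(1-qz^\alpha)$. Computing $\Gamma_i\delta/\delta$ one root at a time gives
\[
\delta^{-1}\mathcal D^*\delta=\sum_iq^{m+1-2i}A_i(z)\Gamma_i .
\]
Hence $z^\nu\delta\,\mathbf1(G)$ is an eigenfunction of $\mathcal D^*$ with eigenvalue $E_\nu$. Its pairing with $P_\nu(y;t,q)$ is $1$, by triangularity. Its pairing with $P_\kappa(y;t,q)$ is $0$ if $E_\kappa\neq E_\nu$. For $\kappa\neq\nu$ this inequality holds outside a discrete set of $\zeta$, so the pairing vanishes everywhere by continuity. Thus
\[
\ell_\nu(g)=[y^\nu]\Bigl(g\cdot\mathbf1(\Psi)\prod_\alpha\frac{1-z^\alpha}{1-qz^\alpha}\Bigr)
\]
for symmetric $g$ of degree $n$. Now take $g=\bN_\eta$.
\end{proof}

\subsection{The uniform estimate}\label{subsec:estimate}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:est}
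For large $k$ there is a real number $Z$, with $\frac34n^{-C/k}\leq Z\leq1$, such that
\[
|S(\zeta)/Z-1|\leq C/k
\]
for all $\zeta$ satisfying \eqref{e:region}.
\end{prop}

\begin{proof}
If $M<1$, take $Z=1$ and use Lemmas~\ref{lem:f} and \ref{lem:tail}. Suppose that $M\geq1$, so that $|\zeta|\leq B/k$. From now on, ``site'' means a site of period at most $M$.

\emph{Step 1: extracting $Z$.} Call a root $\alpha$ \emph{free} at period $p$ if $p\,\nu(\alpha)\leq M$. Call a site $s$, with data $(\alpha,p,l)$, \emph{short} if $M/p\leq N_\alpha$. Define
\[
\epsilon_s=\begin{cases}0&\text{if $s$ is not short},\\1&\text{if $s$ is short and $\alpha$ is not free},\\2&\text{if $s$ is short and $\alpha$ is free},\end{cases}
\]
and set
\[
Z=\prod_s\Bigl(1-\frac{\epsilon_s}{kl+1}\Bigr).
\]
Short sites have $M/n\leq p\leq M$, and the bounds on $Z$ follow.

Put $\tau_j=(1-q)q^{j-1}t^{lj}$. The number $(kl+1)\zeta$ is bounded and lies in a fixed sector of the right half plane. Hence
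\[
\sum_{j\geq1}\tau_j=\frac{e^\zeta-1}{e^{(kl+1)\zeta}-1}=\frac1{kl+1}+O(|\zeta|).
\]
By \eqref{e:L}, the matrix at the site can be written as
\begin{equation}\label{e:split}
\Bigl(1-\frac{\epsilon_s}{kl+1}\Bigr)+\sum_{j\geq0}\mathsf E_jz^{j\alpha}-\sum_{j\geq1}\tau_j\bigl(z^{j\alpha}(1+\sw_\alpha)-\epsilon_s\bigr),
\end{equation}
with $\|\mathsf E_0\|\leq C|\zeta|$ and $\|\mathsf E_j\|\leq C|\zeta||\tau_j|$ for $j\geq1$. We call the terms of the first sum \emph{errors}, and those of the second sum \emph{jumps}. The index $j$ is the \emph{size} of the term.

Expand $S/Z=\langle\Psi\rangle/Z$ using \eqref{e:split}. A \emph{configuration} is a choice of an error or a jump at some of the sites, together with a choice of $v_1$ or of a term $g_\beta z^\beta$ from Lemma~\ref{lem:tail}. The empty configuration contributes $1$. By Lemma~\ref{lem:f}(a), we may discard all jumps of size $j>N_\alpha$ at sites that are not short.

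Give a jump the \emph{weight}
\[
\omega(s,j)=C|\zeta|e^{-pj/(2BM)}.
\]
Give an error the weight $C|\zeta|$ if $j=0$, and $C|\zeta|\omega(s,j)$ otherwise. Give $g_\beta z^\beta$ the weight $\|g_\beta\|e^{C_0|\zeta|\hgt\beta}$. For large $k$, these weights absorb the exponential factors in Lemma~\ref{lem:f}. So the contribution of a configuration is at most $C$ times the product of its weights. We have
\begin{equation}\label{e:weights}
\sum_j\omega(s,j)\leq\frac C{kp},\qquad\sum_jj\,\omega(s,j)\leq\frac{CM}{kp^2},\qquad\sum_s\omega(s,j)\leq\frac C{kj}.
\end{equation}

The errors at one site have total weight at most $C|\zeta|$, so all errors together have weight at most $C/k$. For each $\alpha$ with $N_\alpha>0$, at most $CM/N_\alpha$ sites are not short, and the jumps at each have weight at most $C|\zeta|N_\alpha$. These jumps too have total weight at most $C/k$, as do the terms $g_\beta z^\beta$. Consequently, the non-empty configurations with no jump at a short site contribute $O(1/k)$.

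\emph{Step 2: critical periods.} The jumps at short sites may have total weight of order $(\log n)/k$, so here we need cancellation. Call the numbers
\[
1,\qquad M,\qquad M/N_\alpha\quad(N_\alpha>0),\qquad M/\nu(\alpha)\quad(\nu(\alpha)>0)
\]
\emph{critical}. Let $g(p)$ be the maximum of $\min(p/p^*,p^*/p)$ over the critical numbers $p^*$. There are at most $C$ critical numbers, so
\begin{equation}\label{e:crit}
\sum_{p:\,g(p)\geq g}\frac1p\leq C\log\frac2g\quad(0<g\leq1),\qquad\qquad\sum_p\frac{g(p)^{1/4}}p\leq C .
\end{equation}

In each remaining configuration, mark a jump at a short site for which $g(p)$ is least, taking the leftmost in case of a tie. Fix the marked site $s=(\alpha,p,l)$, and let $g=g(p)$. By \eqref{e:weights} and \eqref{e:crit}, the terms that may accompany the marked jump have total weight at most $(C/k)\log(2/g)$. For large $k$, the sum of the products of weights over all ways of choosing them is therefore at most
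\[
W=Cg^{-1/4}.
\]
This remains true if all weights are multiplied by a fixed constant.

We claim that the configurations marked at $s$ contribute at most
\begin{equation}\label{e:claim}
C\,g^{1/2}\,W/(kp).
\end{equation}
Summing over $s$ by \eqref{e:crit} will then prove the proposition.

The claim is immediate unless $g$ is less than a small constant, which we now assume. Then
\[
1/g\leq p\leq gM,\qquad M/p\leq gN_\alpha,
\]
and for each root $\alpha'$ either $p\,\nu(\alpha')\leq gM$ or $p\,\nu(\alpha')\geq M/g$. Split the marked jump as
\[
z^{j\alpha}(1+\sw_\alpha)-\epsilon_s=(z^{j\alpha}-1)(1+\sw_\alpha)+(1+\sw_\alpha-\epsilon_s).
\]

\emph{Step 3: the first part.} Expand the other chosen terms into monomials, and let $z^\beta$ be their product. The first part produces the factor $f(\beta+j\alpha)-f(\beta)$, to which we apply Lemma~\ref{lem:f}(c).

Fix $I$ with $\alpha_I\neq0$. We show that the choices with $|\beta_I-\Delta_I|\leq j$ have total weight at most $CjW/N_\alpha$. By Lemma~\ref{lem:f}(d), it suffices to prove the bound $CjW/\Delta_I$, and we may assume that $j<\Delta_I/2$. Then $\beta_I>\Delta_I/2$.

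If the term taken from Lemma~\ref{lem:tail} has height at least $\Delta_I/4$, the total weight is at most $Ce^{-c_0\Delta_I/4}W$, which is small enough. Otherwise, suppose that terms are chosen at $i$ sites other than $s$. One of them contributes a monomial $z^{j'\alpha'}$ with $\alpha'_I=1$ and $j'\geq\Delta_I/(4i)$. When all the other choices are fixed, $j'$ has at most $2j+1$ possible values. By \eqref{e:weights}, the terms having a given one of these sizes have total weight at most $Ci/\Delta_I$. The factor $i\leq2^{i-1}$ is absorbed by doubling the other weights. This proves the bound.

It follows from \eqref{e:weights} that the first part contributes at most
\[
CW\sum_j\omega(s,j)\,j\Bigl(|\zeta|+\frac1{N_\alpha}\Bigr)\leq\frac{CW}{kp}\Bigl(\frac1{kp}+\frac M{pN_\alpha}\Bigr)\leq\frac{CgW}{kp}.
\]

\emph{Step 4: the second part.} This is $\sw_\alpha$ if $\alpha$ is not free at $p$, and $\sw_\alpha-1$ if it is. Since $g$ is small, a root is free exactly when it is a sum of free simple roots. Let $\mathcal Y$ be the Young subgroup generated by the reflections in the free roots.

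Consider the periods within distance $\sqrt g\,p+1$ of $p$. They lie in the interval $[p/2,2p]\subseteq[1,M]$, and the terms at their sites have total weight at most $C\sqrt g$. The errors in periods $\leq p$ have total weight at most $Cp|\zeta|\leq Cg$. Configurations containing any of these terms, besides the marked jump, satisfy \eqref{e:claim}. We now consider the others.

On each side of $s$ there are then at least $\sqrt g\,p$ complete periods in which only the $\sD_r$ act. If $w\notin\mathcal Y$, then $w[r]\neq[r]$ for some $r$ such that $\alpha_r$ is not free. Thus $\nu_r-\nu_{r+1}\geq M/(gp)$. On either side, those periods multiply $v_w$ by a number of modulus at most
\[
|t|^{(\nu_r-\nu_{r+1})\sqrt g\,p}\leq e^{-1/(B\sqrt g)}\leq C\sqrt g .
\]
If $\alpha=\varepsilon_a-\varepsilon_b$ is not free, then $w$ and $w(a\,b)$ cannot both lie in $\mathcal Y$, and \eqref{e:claim} follows.

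If $\alpha$ is free, it remains to treat $(\sw_\alpha-1)v_w$ for $w\in\mathcal Y$. Here $w(a\,b)=\pi w$, where $\pi=(a'\,b')$ is the reflection in a free root. Left multiplication by $\pi$ preserves $\mathbf1$ and commutes with all jumps, and there are no errors to the left of $s$. Conjugation by $\pi$ multiplies each entry of $\sD_r$ by $1$ or by $(\theta_{a'}/\theta_{b'})^{\pm1}$. Moreover
\[
|(\theta_{a'}/\theta_{b'})^{\pm1}-1|\leq C|\zeta|\bigl(k|\nu_{a'}-\nu_{b'}|+m\bigr)\leq Cg/p .
\]
At most $mp$ factors $\sD_r$ stand to the left of $s$, and each has norm at most $1$. Hence the contributions of $v_{\pi w}$ and $v_w$ differ by at most $Cg$ times the product of the weights. This completes the proof of \eqref{e:claim}.
\end{proof}

\begin{cor}\label{cor:sector}
For large $k$ and real $\zeta_1>0$, we have
\begin{equation}\label{e:real}
\tfrac12\,n^{-C/k}\leq S(\zeta_1)\leq\tfrac43 ,
\end{equation}
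with $C$ depending only on $m$. If $|\zeta|\leq B\re\zeta$, then
\begin{equation}\label{e:sector}
\Bigl|\frac{S(\zeta)}{S(\zeta_1)}-1\Bigr|\leq\frac Ck\Bigl(\frac{|\zeta|}{\zeta_1}+\frac{\zeta_1}{|\zeta|}\Bigr)^{1/2}.
\end{equation}
\end{cor}

\begin{proof}
For \eqref{e:real}, take $B=2$ and $\zeta_0=\zeta_1$. For \eqref{e:sector}, join $\zeta$ to $|\zeta|$, and then $|\zeta|$ to $\zeta_1$ by steps of ratio at most $2$. There are $O(1+|\log(|\zeta|/\zeta_1)|)$ steps. By Proposition~\ref{prop:est}, each multiplies $S$ by $1+O(1/k)$.
\end{proof}

\subsection{A global bound}\label{subsec:global}

From now on $k$ is a large integer, and constants again depend only on $m$ unless we say otherwise.

\begin{lemma}\label{lem:global}
$FS$ is a polynomial in $q$, and $|(1-q)^nFS|\leq C^n$ for $|q|\leq1$.
\end{lemma}

\begin{proof}
For the moment let $q$ and $t$ be independent, with $|q|=1/2$ and $|t|=e^{-1/n}$. Put
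\[
U=\prod_{i\neq j}\frac{(y_i/y_j;t)_\infty}{(qy_i/y_j;t)_\infty},\qquad P_\nu=P_\nu(y;t,q).
\]
By orthogonality and the norm formula \cite[VI.9]{Mac},
\[
\ell_\nu(s_\kappa)=\frac{\CT\bigl(s_\kappa(y)P_\nu(y^{-1})U\bigr)}{\CT\bigl(P_\nu(y)P_\nu(y^{-1})U\bigr)},
\]
and the denominator equals
\[
m!\prod_{i<j}\frac{(t^{\nu_i-\nu_j}q^{j-i};t)_\infty\,(t^{\nu_i-\nu_j+1}q^{j-i};t)_\infty}{(t^{\nu_i-\nu_j}q^{j-i+1};t)_\infty\,(t^{\nu_i-\nu_j+1}q^{j-i-1};t)_\infty}.
\]
This has modulus at least $C^{-n}$. On the unit torus, $|U|\leq C^n$ and $|s_\kappa|\leq m^n$. The fillings formula recalled in \S\ref{subsec:mac} gives $|P_\nu|\leq(4m)^n$ there. Hence $|c_\mu\ell_\nu(s_\kappa)|\leq C^n$.

By \eqref{e:dual}, $c_\mu\ell_\nu(s_\kappa)$ is a Schur coefficient of $J_\mu$. It is thus a polynomial. By the inversion symmetry, its degree is at most $mn$ in $q$ and at most $n^2$ in $t$. So the bound extends to $|q|=|t|=1$, at the cost of a factor $2^{mn}e^n$.

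Now put $t=q^k$. By \eqref{e:anti}, $FS$ is a Laurent polynomial, and $|(1-q)^nFS|\leq C^n$ on $|q|=1$. By \eqref{e:real}, $FS$ stays bounded as $q\to0^+$, so it is a polynomial. The maximum principle finishes the proof.
\end{proof}

\subsection{The polynomial $F$}

We extract coefficients by the saddle point method, in the manner familiar from the study of high convolutions \cite{OR}. Assume that $n\geq2$ and $1\leq d\leq\frac12\deg F$.

Let $X_u$ $(u\in\mu)$ be independent random variables on $\{0,\ldots,h(u)-1\}$, with $\Pr(X_u=j)$ proportional to $e^{-j\zeta_*}$. Choose $\zeta_*\geq0$ so that $X=\sum X_u$ has mean $d$. Let $\sigma^2$ be the variance of $X$, and put
\[
\rho=\min\bigl(1,\max(\zeta_*,1/(kn))\bigr),\qquad\phi(\zeta)=\frac{F(e^{-\zeta})e^{d\zeta}}{F(e^{-\zeta_*})e^{d\zeta_*}}=\mathrm E\,e^{-(\zeta-\zeta_*)(X-d)} .
\]

\begin{lemma}\label{lem:F}
\begin{itemize}
\item[(a)] We have $c\leq\sigma\leq C\sqrt n/\rho$ and $d\leq Cn/\rho$.
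\item[(b)] We have $\Pr(X=d)\geq c/\sigma$.
\item[(c)] If $\zeta_*\leq1$, then $F(e^{-\zeta_*})\geq(c/\rho)^n$.
\item[(d)] There is a constant $\delta_0\in(0,\frac12]$ such that, on the path
\[
\zeta(s)=\zeta_*+\delta_0\min(|s|,\rho)+is\qquad(|s|\leq\pi),
\]
we have $|\phi|\leq\exp\bigl(-c\sigma^2\min(|s|,\rho)^2\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $2\leq h(u)\leq kn$. Let $\sigma_u^2$ be the variance of $X_u$. If $\zeta_*\leq1$, then $\mathrm EX_u$ and $\sigma_u$ are both comparable to $\min(h(u),1/\zeta_*)$, which is at most $1/\rho$. If $\zeta_*\geq1$, then $\mathrm EX_u$ and $\sigma_u^2$ are both comparable to $e^{-\zeta_*}$. Since $d\geq1$, this gives (a).

The distribution of $X$ is a convolution of log-concave distributions, so it is log-concave. By Jensen's inequality, $\log\Pr(X=d)$ is at least minus the entropy of $X$. That entropy is at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$, which gives (b).

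For (c), the factor $[h(u)]$ is at least $c\min(h(u),1/\zeta_*)\geq c\,h(u)/(kn\rho)$. Also
\[
\prod_uh(u)\geq k^n\prod_j\nu_j!\geq k^nn!/m^n .
\]

For (d), put $Y_u=X_u-\mathrm EX_u$. In both ranges of $\zeta_*$ we have $\mathrm E(|Y_u|^3e^{\rho|Y_u|/2})\leq C\sigma_u^2/\rho$. Taylor's formula yields
\begin{equation}\label{e:taylor}
\log\phi(\zeta_*+\xi)=\tfrac12\sigma^2\xi^2\bigl(1+O(|\xi|/\rho)\bigr)\qquad(|\xi|\leq c\rho).
\end{equation}
This proves (d) for $|s|\leq c_1\rho$, with a constant $c_1>0$ independent of $\delta_0$.

Now let $|s|\geq c_1\rho$, and put $\zeta'=\re\zeta(s)$. Then $|\phi(\zeta(s))|=\phi(\zeta')\prod_u|\chi_u|$, where $\chi_u$ is the characteristic function at $s$ of $X_u$, taken with parameter $\zeta'$. Writing $p_j$ for the probabilities of the latter distribution, we have
\[
1-|\chi_u|^2=\sum_{j,j'}p_jp_{j'}\bigl(1-\cos(j-j')s\bigr).
\]
At least $n/(2m)$ boxes of the first column have $h(u)\geq kn/(2m)$. They account for a proportion at least $c$ of $\sigma^2$. For these boxes,
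\[
1-|\chi_u|^2\geq c\,\sigma_u^2\rho^2 .
\]
Indeed, if $\zeta_*\geq1$ it suffices to keep the terms with $\{j,j'\}=\{0,1\}$. If $\zeta_*\leq1$, keep the terms with $j,j'<L=\min(h(u),\lceil2/\rho\rceil)$. For these $p_j\geq c\rho$, while $L\geq\max(2,c/\rho)$ gives
\[
\sum_{j,j'<L}\bigl(1-\cos(j-j')s\bigr)=L^2-\frac{\sin^2(Ls/2)}{\sin^2(s/2)}\geq cL^2 .
\]
Thus $\prod|\chi_u|\leq\exp(-c\sigma^2\rho^2)$, with $c$ independent of $\delta_0$. By \eqref{e:taylor}, $\phi(\zeta')\leq\exp(\sigma^2\delta_0^2\rho^2)$ when $\delta_0$ is small. A sufficiently small $\delta_0$ therefore gives (d).
\end{proof}

\subsection{Conclusion of the proof}

We prove Proposition~\ref{prop:atom}. If $n=1$, then $S=1$. The case $d=0$ follows from \eqref{e:real} by letting $q\to0^+$. Otherwise, use the notation above and put $\zeta_1=\max(\zeta_*,1/\sigma)$.

Both $F$ and $FS$ are polynomials in $q$, so their coefficients can be computed by integrating along the path in Lemma~\ref{lem:F}(d). Dividing by the value for $F$, we get
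\begin{equation}\label{e:ratio}
\frac{[q^d](FS)}{S(\zeta_1)\,[q^d]F}-1=\frac1{2\pi i\Pr(X=d)}\int\phi(\zeta)\Bigl(\frac{S(\zeta)}{S(\zeta_1)}-1\Bigr)d\zeta .
\end{equation}
Divide the path at $|s|=R\rho$, where $R\geq\pi$ will be chosen below.

If the outer part is non-empty, then $\zeta_*<1$. On it we have $|1-q|\geq c|s|$. Lemma~\ref{lem:global} therefore gives $|FS|,|F|\leq(C/|s|)^n$. Also $S(\zeta_1)\geq c/n$ by \eqref{e:real}, and $e^{d(\re\zeta-\zeta_*)}\leq C^n$ by Lemma~\ref{lem:F}(a). By Lemma~\ref{lem:F}(c), the integrand is at most $(C\rho/|s|)^n$. As $n\geq2$ and $\rho\leq C\sqrt n/\sigma$, the outer integral is at most
\[
\frac{C^nR^{1-n}}\sigma\leq\frac{C^2}{R\,\sigma}\qquad(R\geq C).
\]

On the inner part, $|\zeta|\leq B\re\zeta$ with $B=2R/\delta_0$. There we have $|\phi|\leq\exp(-c\sigma^2s^2/R^2)$, and
\[
\frac{|\zeta|}{\zeta_1}+\frac{\zeta_1}{|\zeta|}\leq2+2\sigma|s|+\frac1{\sigma|s|}.
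\]
By \eqref{e:sector}, the inner integral is at most $C(R)/(k\sigma)$, where $C(R)$ depends only on $m$ and $R$.

In view of Lemma~\ref{lem:F}(b), we can choose first $R$ and then $k_0$, both depending only on $m$, so that \eqref{e:ratio} has absolute value at most $\frac12$ for $k\geq k_0$. Together with \eqref{e:real}, this proves Proposition~\ref{prop:atom}, and with it Theorem~\ref{thm:main}.\qed

\section{Comparison with real parameters and Jack polynomials}\label{sec:comparison}

\subsection{Real values of $k$}

The estimates in \S\ref{subsec:estimate} did not use the integrality of $k$. They therefore give a region of Schur positivity, with non-empty interior in the $(q,t)$ plane, that is common to all shapes of width at most $m$.

\begin{thm}\label{thm:real}
For each $m$ there are constants $k_1$ and $C$ such that, for all real $k\geq k_1$, all $0<q\leq1$, and all partitions $\lambda,\mu$ of $n$ with $\mu_1\leq m$,
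\[
\tfrac12\,n^{-C/k}K_{\lambda'\mu'}(q)\leq\langle P_\mu(x;q,q^k),s_\lambda\rangle\leq\tfrac43\,K_{\lambda'\mu'}(q).
\]
At $q=1$ the middle member is understood as a limit.
\end{thm}

\begin{proof}
Combine \eqref{e:reduce}, \eqref{e:real} and Theorem~\ref{thm:lascoux}.
\end{proof}

\begin{cor}
If $0<\alpha\leq1/k_1(m)$, then every Jack polynomial $P_\mu^{(\alpha)}$ with at most $m$ columns is Schur positive. It contains $s_\lambda$ exactly when $\lambda\leq\mu$.
\end{cor}

\subsection{The remaining values of $k$}

The threshold in Theorem~\ref{thm:real} must grow with $m$. At $q=1$,
\[
\langle P_{(m)},s_{(1^m)}\rangle=\prod_{i=1}^{m-1}\frac{k-i}{k+i},
\]
and this is negative for $m-2<k<m-1$. A proof of Haglund's conjecture in the range $k<m-1$ will thus have to use the integrality of $k$ even to obtain non-negative values at real $q$. Our argument does not use it for that purpose. The constants $k_0(m)$ and $k_1(m)$ above are effective, but we have not tried to make them small.

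\section*{Appendix: table of $\sum_\lambda H_{\lambda\mu}(q)s_\lambda$}

The table lists $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ for $|\mu|\leq3$.
\begin{align*}
(1):&\quad[k]\,s_1\\
(1,1):&\quad[k][2k]\,s_{11}\\
(2):&\quad[k]\bigl([k+1]\,s_2+q[k-1]\,s_{11}\bigr)\\
(1,1,1):&\quad[k][2k][3k]\,s_{111}\\
(2,1):&\quad[k]^2\bigl([2k+1]\,s_{21}+q(1+q^k)[k-1]\,s_{111}\bigr)\\
(3):&\quad[k]\bigl([k+1][k+2]\,s_3+q[2][k-1][k+1]\,s_{21}+q^3[k-1][k-2]\,s_{111}\bigr)
\end{align*}

\end{document}
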